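\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\LF}{\mathrm{LF}_{\mathbb{H}}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\mSLE}{\mathrm{mSLE}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Md}{\mathcal{M}^{\mathrm{disk}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}

\title{Multiple SLE and conformal welding via local insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

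\begin{abstract}
Sun and Yu proved that quantum disks, conformally welded along a link pattern, form a Liouville field decorated by multiple SLE, and that the pure partition function appears in the law of the conformal moduli. We give a short proof of this theorem for all $\kappa\in(0,4)$ and all link patterns, with the same explicit constant. The main tool is an exact formula that creates a boundary insertion by one Gaussian tilt and one compactly supported shift of the field. The shift does not reach the welded arc, so the welding theorem for two disks extends directly to fields with further insertions. This replaces the limiting procedure of the original proof. An induction starting from a single disk then gives the theorem, with no separate treatment of two curves.
\end{abstract}

\section{Introduction}
Conformal welding ties together three objects of planar random geometry: the Schramm-Loewner evolution (SLE)~\cite{Sch00}, the random surfaces of Liouville quantum gravity (LQG)~\cite{DS11}, and Liouville conformal field theory (LCFT)~\cite{DKRV16,HRV18}. Sheffield~\cite{She16} discovered that the seam between two welded quantum wedges is an SLE curve, and this became the basis of~\cite{DMS21}. Ang, Holden and Sun proved the corresponding statement for quantum disks~\cite{AHS23} and expressed it in terms of Liouville fields~\cite{AHS24}.

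When three or more disks are welded, the endpoints of the seams have nontrivial conformal moduli. Sun and Yu~\cite[Theorem 1.1]{SY23} found the joint law of the field, the seams and the moduli, and showed that it contains the partition function of multiple SLE. Their method was carried over to $\kappa\in(4,8)$ in~\cite{AHSY23}. In this paper we give a simpler proof of the theorem of Sun and Yu.

Sections~\ref{subsec:sle} and~\ref{subsec:weld} introduce the two sides of the identity. Section~\ref{subsec:result} states it and compares our proof with earlier work. The published results that we use are collected in Section~\ref{sec:pre}, and the proof is in Section~\ref{sec:proof}. Throughout,
\[
\gamma\in(0,2),\qquad \kappa=\gamma^2,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad \beta=\gamma-\frac2\gamma,\qquad b=\frac{6-\kappa}{2\kappa}.
\]

\subsection{Multiple Schramm-Loewner evolution}\label{subsec:sle}
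A \emph{link pattern} $\alpha\in\mathrm{LP}_N$ is a non-crossing partition of $\{1,\dots,2N\}$ into pairs, called links. Let $D$ be a simply connected domain with boundary points $x_1,\dots,x_{2N}$ in counterclockwise order. There is exactly one probability law on $N$ disjoint simple curves joining these points according to $\alpha$ such that each curve, given the others, is a chordal $\SLE_\kappa$ in the domain they leave to it~\cite{KL06,Law09,PW19,BPW21}. We write $\mSLE_{\kappa,\alpha}(D;x_1,\dots,x_{2N})$ for this law multiplied by the pure partition function $\mathcal Z_\alpha(D;x_1,\dots,x_{2N})$ of~\cite{PW19}. For $N=0$ it is the unit mass on the empty family of curves. For $N=1$ and $D=\bbH$ it is $|x_1-x_2|^{-2b}$ times the law of chordal $\SLE_\kappa$.

\subsection{Quantum disks and conformal welding}\label{subsec:weld}
Let $\Md_2(W)$ be the law of the two-pointed quantum disk of weight $W$, normalized as in~\cite{AHS23,SY23}. Let $\QD_n$ be the law of the quantum disk with $n$ cyclically ordered boundary points sampled from quantum length, so that $\QD_2=\Md_2(2)$; see Section~\ref{subsec:pre-lqg}. These are infinite measures.

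The links of $\alpha\in\mathrm{LP}_N$ cut a disk into $N+1$ faces. Give the links lengths $\ell_1,\dots,\ell_N$. To a face with $n$ marked points attach the measure $\QD_n$, disintegrated with respect to Lebesgue measure so that the arcs corresponding to links have these quantum lengths. Sample from the product over the faces, and conformally weld the two sides of each link according to quantum length. Integrating over $d\ell_1\cdots d\ell_N$ gives a measure $\Wd_\alpha(\QD^{N+1})$ on quantum surfaces with $2N$ marked points and $N$ curves. As usual, the weldings are unique and may be performed in any order, because the seams are conformally removable; see~\cite{She16} and~\cite[Section 3.5]{DMS21}.

For $N=1$ we denote this measure by $\Wd(\QD_2,\QD_2)$. Its description is the only welding identity that we take as an input.

\begin{thma}[{\cite[Theorem 2.2]{AHS23}, with both weights equal to $2$}]
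For some $c\in(0,\infty)$ depending only on $\gamma$,
\[
\Md_2(4)\times\SLE_\kappa=c\,\Wd(\QD_2,\QD_2).
\]
On the left, an independent chordal $\SLE_\kappa$ is drawn between the two marked points.
\end{thma}

\subsection{Main result}\label{subsec:result}
\subsubsection{The welding identity}
We write $\LF^{(a_j,s_j)_j}$ for the Liouville field on $\bbH$ with insertions of weight $a_j$ at boundary points $s_j$; see Section~\ref{subsec:pre-lcft}. With $c$ as in Theorem A, set
\begin{equation}\label{eq:cN}
c_N=\frac{\gamma(Q-\gamma)^{2N-2}c^{-N}}{2(Q-\beta)^{2N}}\quad(N\ge0),\qquad K=\frac{(Q-\gamma)^2}{c\,(Q-\beta)^2},\qquad\text{so that } c_N=Kc_{N-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{SY23}}]\label{thm:main}
For every $\gamma\in(0,2)$, $N\ge2$ and $\alpha\in\mathrm{LP}_N$,
\begin{equation}\label{eq:main}
\begin{split}
\Wd_\alpha(\QD^{N+1})=c_N\int_{0<x_1<\dots<x_{2N-3}<1}&\LF^{(\beta,0),(\beta,x_1),\dots,(\beta,x_{2N-3}),(\beta,1),(\beta,\infty)}\\
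&\times\mSLE_{\kappa,\alpha}(\bbH;0,x_1,\dots,x_{2N-3},1,\infty)\,dx_1\cdots dx_{2N-3}
\end{split}
\end{equation}
as measures on quantum surfaces with $2N$ marked points and $N$ curves.
\end{theorem}

\subsubsection{Overview of the proof and relation to earlier work}
We keep the outline of~\cite{SY23}: disks are attached one at a time, the curves are recognized by the cascade relation of~\cite{PW19}, and the conformal weights of the field and of the curves add up to~$1$. The difficulty is to attach a disk to a field that already has many insertions, since Theorem A says nothing about such fields.

In~\cite{SY23} this is done by sampling points from quantum length, disintegrating over the length of the seam, and reweighting by $\varepsilon$-semicircle averages to turn the weights $\gamma$ into $\beta$. One then identifies the vague limit as $\varepsilon\to0$, both before and after welding. This technique comes from~\cite[Proposition 4.5]{AHS24} and~\cite[Lemma 4.7]{ARS23}. A limit is needed there because fields with different insertions are mutually singular, so that no reweighting alone turns one into the other.

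It is known from these works that the reweighted field has exactly the desired law \emph{outside} the semicircle. Our observation is that the discrepancy \emph{inside} is a deterministic function, a truncated logarithm, and that adding this function has no effect on the welding. We therefore fix the semicircle and add the function. This creates an insertion of any weight at any prescribed point, by a formula that reads the same in every conformal coordinate (Lemma~\ref{lm:insertion}). Applying it on both sides of Theorem A solves the difficulty (Proposition~\ref{prop:glue}). No limit of welded surfaces and no disintegration of Liouville fields is involved, and~\cite[Proposition 4.5]{AHS24} is not used.

The induction also becomes shorter once unlinked marked points are allowed. It then starts at $N=0$, so the two-curve results~\cite[Theorem 1.2, Lemma 2.14, Proposition 3.4]{SY23} are not needed. The two Jacobian computations in~\cite[Lemma 3.6 and Step 1 of the proof of Theorem 1.1]{SY23} are replaced by one use of Haar measure (Lemma~\ref{lm:gauge}). That lemma is the classical gauge-fixing argument, which entered this subject as the uniform embedding of~\cite{AHS24}.

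Two further connections deserve mention. Attaching a local coordinate to an insertion is customary in conformal field theory. A counterpart of Proposition~\ref{prop:glue} for the quantum zipper, with similar derivative factors, is due to Ang~\cite{Ang23}; we do not use it.

\subsection{Future directions}
Lemma~\ref{lm:insertion} does not refer to the welded surfaces or to the curves. We therefore expect it to replace the limiting arguments in~\cite[Theorems 1.2--1.5]{SY23} and in~\cite{AHSY23} as well. We have not carried this out, and only Theorem~\ref{thm:main} is claimed here.

\section{Preliminaries}\label{sec:pre}
We use the words ``sample'' and ``law'' also for infinite measures, and write $M[F]=\int F\,dM$. Test functions $F$ are nonnegative and measurable, so integrals can be exchanged by Tonelli's theorem. We put $\partial\bbH=\bbR\cup\{\infty\}$. When $x$ or $f(x)$ is $\infty$, the derivative $f'(x)$ of a M\"obius map is taken in the chart $z\mapsto-1/z$ at $\infty$; the chain rule remains valid. For $a\in\bbR$ let $\Delta_a=\frac a2(Q-\frac a2)$. Since $\Delta_\beta=\frac32-\frac3\kappa$, we have
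\begin{equation}\label{eq:weights}
\Delta_\gamma=1,\qquad \Delta_\beta+b=1.
\end{equation}

\subsection{The Gaussian free field and quantum surfaces}\label{subsec:pre-lqg}
Let $L(z)=\log\max(|z|,1)$. Let $h$ be the free boundary Gaussian free field on $\bbH$ with average zero on the unit semicircle, and let $\bbE$ denote expectation over $h$. Its covariance is
\[
G(z,w)=-\log|z-w|-\log|z-\bar w|+2L(z)+2L(w),\qquad G(\infty,w)=2L(w).
\]
For a compactly supported measure $\theta$ on $\overline\bbH$ of finite logarithmic energy, put $v=\int G(\cdot,w)\,\theta(dw)$. Girsanov's theorem states that
\begin{equation}\label{eq:girsanov}
\bbE\big[e^{\frac a2(h,\theta)}F(h)\big]=e^{\frac{a^2}8(v,\theta)}\,\bbE\big[F(h+\tfrac a2v)\big],\qquad a\in\bbR.
\end{equation}
The quantum length measure of a field $\phi$ is $\nu_\phi(dx)=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/4}e^{\frac\gamma2\phi_\varepsilon(x)}dx$, where $\phi_\varepsilon(x)$ is the average over the semicircle of radius $\varepsilon$ around $x$. We use the standard formula for rooted Gaussian multiplicative chaos~\cite{DS11,BP}. Since $\operatorname{Var}h_\varepsilon(x)=-2\log\varepsilon+4L(x)+o(1)$, it reads
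\begin{equation}\label{eq:rooted}
\bbE\int_\bbR F(h,x)\,\nu_h(dx)=\int_\bbR\bbE\big[F(h+\tfrac\gamma2G(x,\cdot),x)\big]\,e^{\frac{\gamma^2}2L(x)}\,dx.
\end{equation}

A conformal map $f$ acts on fields by $f\bullet_\gamma\phi=\phi\circ f^{-1}+Q\log|(f^{-1})'|$, and on marked points and curves by taking images. We write $f_*$ for the induced map on measures. A \emph{quantum surface} is a domain with a field, possibly with marked points and curves, considered modulo this action. Quantum length does not depend on the representative.

Let $M$ be a measure on quantum surfaces and let $I$ be the boundary arc between two consecutive marked points. \emph{Adding a typical point} on $I$ means passing to the measure
\[
M^\bullet=\mathbf 1_{x\in I}\,\nu_\phi(dx)\,M(d\phi)
\]
on surfaces with one more marked point. If $0<\nu_\phi(I)<\infty$ almost everywhere, this can be undone by forgetting $x$ and weighting by $1/\nu_\phi(I)$.

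By~\cite[Proposition A.8]{DMS21}, $\Md_2(2)=\nu_\phi(dx_1)\nu_\phi(dx_2)\,\QD(d\phi)$ for a measure $\QD$ on unmarked surfaces. We set\footnote{This is the normalization given by \cite[Remark 2.4 and Proposition 2.5]{SY23} and used in the proofs there. To agree with it, the factor $1/n!$ in \cite[Definition 2.3]{SY23} should be read as $1/(n-1)!$.}
\[
\QD_n=\mathbf 1_{\{x_1,\dots,x_n\text{ in counterclockwise cyclic order}\}}\,\nu_\phi(dx_1)\cdots\nu_\phi(dx_n)\,\QD(d\phi).
\]
Thus $\QD_n$ is invariant under cyclic relabeling, and $\QD_n^\bullet=\QD_{n+1}$ whichever arc is used.

\subsection{Liouville fields on the upper half plane}\label{subsec:pre-lcft}
Let $\ba=(a_j,s_j)_j$ be a finite list of weights $a_j\in\bbR$ and distinct points $s_j\in\partial\bbH$. The Liouville field with these insertions is the measure
\begin{equation}\label{eq:LF}
\LF^{\ba}[F]=C\int_\bbR\bbE[F(h+m+t)]\,e^{\sigma t}\,dt,
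\end{equation}
where
\[
m=\frac12\sum_ja_jG(s_j,\cdot)-2QL,\qquad \sigma=\frac12\sum_ja_j-Q,\qquad C=\prod_{s_j\ne\infty}e^{-2\Delta_{a_j}L(s_j)}\prod_{i<j}e^{\frac14a_ia_jG(s_i,s_j)}.
\]
If all weights are less than $Q$, as $\beta$ and $\gamma$ are, then almost everywhere each boundary arc has finite positive quantum length~\cite{HRV18}.

Appending an insertion $(a,x)$ with $x\in\bbR$ to the list gives, directly from the definition,
\begin{equation}\label{eq:append}
\LF^{\ba,(a,x)}[F]=Ce^{\frac a2m(x)+\frac{a^2}2L(x)}\int_\bbR\bbE\big[F(h+m+\tfrac a2G(x,\cdot)+t)\big]\,e^{(\sigma+\frac a2)t}\,dt.
\end{equation}
Since $\nu_{h+m+t}=e^{\frac\gamma2(m+t)}\nu_h$, comparing~\eqref{eq:rooted} with~\eqref{eq:append} for $a=\gamma$ gives the well-known identity
\begin{equation}\label{eq:typical}
\nu_\phi(dx)\,\LF^{\ba}(d\phi)=\LF^{\ba,(\gamma,x)}(d\phi)\,dx.
\end{equation}

For a M\"obius automorphism $f$ of $\bbH$,
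\begin{equation}\label{eq:LF-cov}
f_*\LF^{(a_j,s_j)_j}=\prod_jf'(s_j)^{\Delta_{a_j}}\cdot\LF^{(a_j,f(s_j))_j}.
\end{equation}
This is~\cite[Proposition 2.7]{AHS24} when all $s_j$ and $f(s_j)$ are finite. The other cases follow by continuity in the $s_j$. Indeed, $G(x,\cdot)\to G(\infty,\cdot)$ locally uniformly as $|x|\to\infty$, so~\eqref{eq:LF} gives $|x|^{2\Delta_a}\LF^{\ba,(a,x)}\to\LF^{\ba,(a,\infty)}$ (see~\cite[Lemma 2.9]{AHS24}), and $x^2$ is the factor accounted for by the chart at $\infty$.

Two lists of insertions will play a special role:
\[
\ba_0=\big((\gamma,0),(\gamma,1),(\gamma,\infty)\big),\qquad \ba_1=\big((\beta,0),(\gamma,1),(\beta,\infty)\big).
\]

\begin{proposition}[{\cite[Proposition 2.18]{AHS24}}]\label{prop:three}
Let $W>\gamma^2/2$ and $a=\gamma+\frac{2-W}\gamma$. Embed a sample of $\Md_2(W)^\bullet$ in $\bbH$, with the original marked points at $0,\infty$ and the added point at $1$. The field then has law $\frac{\gamma}{2(Q-a)^2}\LF^{(a,0),(\gamma,1),(a,\infty)}$.
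\end{proposition}

In the notation~\eqref{eq:cN}, the cases $W=2$ (see also~\cite{Cer21}) and $W=4$ are
\begin{equation}\label{eq:three}
\QD_3=c_0\,\LF^{\ba_0},\qquad \Md_2(4)^\bullet=c\,c_1\,\LF^{\ba_1}.
\end{equation}

\subsection{Two properties of multiple SLE}\label{subsec:pre-sle}
We take the following from~\cite[Section 3]{PW19}. The measure $\mSLE_{\kappa,\alpha}$ depends only on the domain, the marked points and their pairing, and not on where the labeling starts. It is conformally covariant: if the boundaries are smooth near the marked points, then
\begin{equation}\label{eq:SLE-cov}
f_*\mSLE_{\kappa,\alpha}(D;x_1,\dots,x_{2N})=\prod_i|f'(x_i)|^b\cdot\mSLE_{\kappa,\alpha}(f(D);f(x_1),\dots,f(x_{2N})).
\end{equation}
This formula also defines the measure when a marked point is at $\infty$.

From now on $\SLE_\kappa$ denotes the probability law of chordal $\SLE_\kappa$ in $\bbH$ from $0$ to $\infty$. For a simple curve $\eta$ in $\bbH$ from $0$ to $\infty$, let $D_\eta$ be the domain to its right, and let $\psi_\eta:D_\eta\to\bbH$ be the conformal map fixing $0,1,\infty$. Suppose $\{1,2N\}\in\alpha$, and let $\alpha_0\in\mathrm{LP}_{N-1}$ be formed by the other links. For $\mathbf x=(x_1,\dots,x_{2N-2})$ with $0<x_1<\dots<x_{2N-2}$, the \emph{cascade relation} is
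\begin{equation}\label{eq:cascade}
\mSLE_{\kappa,\alpha}(\bbH;0,\mathbf x,\infty)(d\eta,d\boldsymbol\xi)=\mSLE_{\kappa,\alpha_0}(D_\eta;\mathbf x)(d\boldsymbol\xi)\,\SLE_\kappa(d\eta),
\end{equation}
where $\eta$ joins $0$ to $\infty$ and $\boldsymbol\xi$ denotes the other curves. The marginal of $\eta$ in~\eqref{eq:cascade} is~\cite[Proposition 3.5]{PW19}. The conditional law of $\boldsymbol\xi$ is identified by the resampling property of Section~\ref{subsec:sle}.

\section{Local insertions and the welding of quantum disks}\label{sec:proof}
We first prove the insertion formula and use it to extend Theorem A. We then show that it does not matter which three marked points are placed at $0,1,\infty$, and conclude by induction.

A \emph{local coordinate} at $x\in\bbR$ is an injective holomorphic function $f$ on a neighborhood of the closed unit disk $\overline\bbD$ that is real on the real axis and has $f(0)=x$ and $f'(0)>0$. Define
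\begin{align*}
g_f&=-\log|f^{-1}|\ \text{ on } f(\bbD),\qquad g_f=0\ \text{ elsewhere},\\
A_f(\phi)&=\text{the average of }\phi\circ f+Q\log|f'|\text{ over the upper unit semicircle}.
\end{align*}
These objects do not depend on the embedding. Namely, if $\psi$ is conformal near $f(\overline\bbD)$ and $\psi\circ f$ is again a local coordinate, then by the chain rule
\begin{equation}\label{eq:intrinsic}
g_{\psi\circ f}\circ\psi=g_f,\qquad A_{\psi\circ f}(\psi\bullet_\gamma\phi)=A_f(\phi).
\end{equation}

\begin{lemma}\label{lm:insertion}
Let $\ba$ be a list of insertions and let $a\in\bbR$. Let $f_1,\dots,f_k$ be local coordinates at $x_1,\dots,x_k$ such that the sets $f_i(\overline\bbD)$ are disjoint and contain no point of $\ba$. Then
\begin{equation}\label{eq:insertion}
\prod_{i=1}^kf_i'(0)^{\Delta_a}\cdot\LF^{\ba,(a,x_i)_i}[F]=\LF^{\ba}\Big[e^{\frac a2\sum_iA_{f_i}(\phi)}\,F\Big(\phi+a\sum_ig_{f_i}\Big)\Big].
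\end{equation}
\end{lemma}

\begin{proof}
Adding $ag_{f_i}$ to the field does not change $A_{f_j}$ for $j\ne i$. We can therefore treat the points one at a time, and we assume $k=1$ and drop the index. Let $C,m,\sigma$ be as in~\eqref{eq:LF}. Let $\theta$ be the image under $f$ of the uniform probability measure on the upper unit semicircle, and put $\delta=(L,\theta)-L(x)$.

Jensen's formula for $\zeta\mapsto f(\zeta)-z$, together with $f(\bar\zeta)=\overline{f(\zeta)}$, gives
\begin{equation}\label{eq:jensen}
\frac12\int\big(\log|z-w|+\log|z-\bar w|\big)\,\theta(dw)=\log|z-x|+g_f(z).
\end{equation}
At $z=x$ the right side is to be read as $\log f'(0)$. Hence $v=\int G(\cdot,w)\,\theta(dw)$ satisfies
\[
v=G(x,\cdot)-2g_f+2\delta,\qquad (v,\theta)=-2\log f'(0)+4L(x)+4\delta,
\]
where the second equality uses that $g_f$ vanishes on the support of $\theta$.

The function $m-2\sigma L$ is a constant plus a linear combination of the functions $\log|\cdot-s_j|$ with $s_j\ne\infty$. Since $g_f(s_j)=0$, formula~\eqref{eq:jensen} at $z=s_j$ gives $(m,\theta)=m(x)+2\sigma\delta$. The semicircle average of $\log|f'|$ is $\log f'(0)$, by symmetry and the mean value property. Thus
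\[
A_f(h+m+t)=(h,\theta)+m(x)+2\sigma\delta+t+Q\log f'(0).
\]
Now apply~\eqref{eq:girsanov}. The field is shifted in total by $\frac a2v+ag_f=\frac a2G(x,\cdot)+a\delta$, so the right side of~\eqref{eq:insertion} equals
\[
f'(0)^{\frac{aQ}2-\frac{a^2}4}\,Ce^{\frac a2m(x)+\frac{a^2}2L(x)}\int_\bbR\bbE\big[F(h+m+\tfrac a2G(x,\cdot)+t+a\delta)\big]\,e^{(\sigma+\frac a2)(t+a\delta)}\,dt.
\]
Translating $t$ removes $a\delta$. By~\eqref{eq:append}, what remains is $f'(0)^{\Delta_a}\LF^{\ba,(a,x)}[F]$.
\end{proof}

Write $\QD_2=\int_0^\infty\QD_2(\ell)\,d\ell$ for the disintegration over the length of the right boundary arc. For a measure $M$ on fields $Y$ on $\bbH$, define $\Wd(\QD_2,M)$ as follows. Sample $Y$ from $M$, then $S$ from $\QD_2(\ell)$ with $\ell=\nu_Y((-\infty,0))$, and weld the right arc of $S$ to $(-\infty,0)$. Embed the result in $\bbH$, keeping the points $0,1,\infty$ of $Y$ in place. Then $\Wd(\QD_2,M)$ is the law of the resulting field and seam $(\phi,\eta)$, and $Y=\psi_\eta\bullet_\gamma\phi$. If $Y$ comes with further marked points or curves, they are carried along by $\psi_\eta^{-1}$. This operation is linear in $M$.

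Add a typical point on the right boundary arc on both sides of Theorem A. By~\eqref{eq:three} and the scale invariance of $\SLE_\kappa$, we obtain
\begin{equation}\label{eq:seed}
\Wd(\QD_2,\LF^{\ba_0})=K\,\LF^{\ba_1}\times\SLE_\kappa.
\end{equation}

\begin{proposition}\label{prop:glue}
Let $a\in\bbR$ and $k\ge0$, and let $y_1,\dots,y_k\in(0,1)$ be distinct. With $x_i=\psi_\eta^{-1}(y_i)$,
\[
\Wd\big(\QD_2,\LF^{\ba_0,(a,y_i)_i}\big)(d\phi,d\eta)=K\prod_{i=1}^k\psi_\eta'(x_i)^{-\Delta_a}\cdot\LF^{\ba_1,(a,x_i)_i}(d\phi)\,\SLE_\kappa(d\eta).
\]
\end{proposition}

\begin{proof}
Let $f_i(\zeta)=y_i+r\zeta$, where $r>0$ is fixed so that the disks $f_i(\overline\bbD)$ are disjoint and avoid $0$ and $1$. By Schwarz reflection, $\psi_\eta^{-1}$ extends conformally to $\bbC\setminus(-\infty,0]$. So for each $\eta$ the maps $\tilde f_i=\psi_\eta^{-1}\circ f_i$ are local coordinates at the $x_i$, with $\tilde f_i'(0)=r/\psi_\eta'(x_i)$. The sets $\tilde f_i(\overline\bbD)$ are disjoint and avoid $\eta$ and $0,1,\infty$.

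Suppose that $(S,Y)$ welds to $(\phi,\eta)$. The function $a\sum_ig_{f_i}$ vanishes near $[-\infty,0]$. Adding it to $Y$ therefore changes neither the measure from which $S$ is sampled nor the identification of the two arcs. By~\eqref{eq:intrinsic},
\[
\Big(S,\ Y+a\sum_ig_{f_i}\Big)\ \text{ welds to }\ \Big(\phi+a\sum_ig_{\tilde f_i},\ \eta\Big),\qquad\text{and}\qquad A_{f_i}(Y)=A_{\tilde f_i}(\phi).
\]
Apply Lemma~\ref{lm:insertion} to $Y$, then~\eqref{eq:seed}, and then Lemma~\ref{lm:insertion} to $\phi$ with $\eta$ fixed:
\begin{align*}
r^{k\Delta_a}\,\Wd\big(\QD_2,\LF^{\ba_0,(a,y_i)_i}\big)[F]
&=\Wd(\QD_2,\LF^{\ba_0})\Big[e^{\frac a2\sum_iA_{\tilde f_i}(\phi)}F\Big(\phi+a\sum_ig_{\tilde f_i},\eta\Big)\Big]\\
&=K\int\LF^{\ba_1}\Big[e^{\frac a2\sum_iA_{\tilde f_i}(\phi)}F\Big(\phi+a\sum_ig_{\tilde f_i},\eta\Big)\Big]\,\SLE_\kappa(d\eta)\\
&=K\int\prod_i\Big(\frac r{\psi_\eta'(x_i)}\Big)^{\Delta_a}\,\LF^{\ba_1,(a,x_i)_i}[F(\cdot,\eta)]\,\SLE_\kappa(d\eta).
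\end{align*}
The powers of $r$ cancel.
\end{proof}

A \emph{diagram} $\pi$ consists of $n\ge3$ points on a circle, labeled $1,\dots,n$ counterclockwise, and a link pattern $\alpha$ on $2N$ of them, where $N\ge0$. The other points are called \emph{free}. Define $\Wd_\pi$ as in Section~\ref{subsec:weld}, counting the free points among the marked points of their faces.

For $\mathbf x=(x_1,\dots,x_n)$ in counterclockwise cyclic order on $\partial\bbH$, let
\[
\Lambda_\pi(\mathbf x)=\LF^{(a_i,x_i)_i}\times\mSLE_{\kappa,\alpha}\big(\bbH;(x_i)_{i\text{ linked}}\big),\qquad
a_i=\begin{cases}\beta&\text{if $i$ is linked,}\\ \gamma&\text{if $i$ is free.}\end{cases}
\]
We regard this as a measure on configurations consisting of a field, curves and the marked points $\mathbf x$. By~\eqref{eq:weights}, \eqref{eq:LF-cov} and~\eqref{eq:SLE-cov}, every M\"obius automorphism $f$ of $\bbH$ satisfies
\begin{equation}\label{eq:weight-one}
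f_*\Lambda_\pi(\mathbf x)=\prod_{i=1}^nf'(x_i)\cdot\Lambda_\pi(f(\mathbf x)).
\end{equation}
For a triple $\tau$ of distinct labels in counterclockwise order, put
\[
\cL_\pi^\tau=\int\Lambda_\pi(\mathbf x)\prod_{i\notin\tau}dx_i,
\]
where the integral is over all counterclockwise $\mathbf x$ whose coordinates in $\tau$ are $(0,1,\infty)$.

\begin{lemma}\label{lm:gauge}
The measure on marked, curve-decorated quantum surfaces induced by $\cL_\pi^\tau$ does not depend on $\tau$. We denote it by $\cL_\pi$.
\end{lemma}

\begin{proof}
Parametrize $f\in\mathrm{PSL}_2(\bbR)$ by $(p,q,r)=(f(0),f(1),f(\infty))$, and let
\[
df=\frac{dp\,dq\,dr}{f'(0)f'(1)f'(\infty)}.
\]
By the chain rule this measure is left invariant. It is also right invariant, since $\mathrm{PSL}_2(\bbR)$ is unimodular. Let $M=\int\Lambda_\pi(\mathbf x)\,dx_1\cdots dx_n$, with the integral over all counterclockwise $\mathbf x$. Then~\eqref{eq:weight-one} and the substitutions $x_i\mapsto f(x_i)$ for $i\notin\tau$ give $\int f_*\cL_\pi^\tau\,df=M$.

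Fix $\chi\ge0$ with $\int\chi(f)\,df=1$. Let $T_{\mathbf x}$ be the M\"obius map sending $(0,1,\infty)$ to $(x_1,x_2,x_3)$, so that $T_{f(\mathbf x)}=f\circ T_{\mathbf x}$. If $F$ depends only on the decorated quantum surface, then
\[
M[F\,\chi(T_{\mathbf x})]=\cL_\pi^\tau\Big[F\int\chi(f\circ T_{\mathbf x})\,df\Big]=\cL_\pi^\tau[F].
\]
The left side does not involve $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every diagram $\pi$ with $N\ge0$ links satisfies
\begin{equation}\label{eq:claim}
\Wd_\pi=c_N\,\cL_\pi.
\end{equation}
The theorem is the case without free points, written with $\tau=(1,2N-1,2N)$.

\emph{Step 1: Free points do not matter.} Let $\pi'$ be obtained from $\pi$ by adding a free point on an arc between consecutive points. This arc lies in a single face and is not welded, so $\QD_n^\bullet=\QD_{n+1}$ gives $\Wd_{\pi'}=\Wd_\pi^\bullet$. Placing the same three points at $0,1,\infty$ for both diagrams, we get $\cL_{\pi'}=\cL_\pi^\bullet$ from~\eqref{eq:typical}. The arc has finite positive quantum length under both measures, so adding a typical point can be undone. Hence~\eqref{eq:claim} holds for $\pi$ if and only if it holds for $\pi'$.

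By Lemma~\ref{lm:gauge}, \eqref{eq:claim} is also unaffected by cyclic relabeling. Two diagrams with the same link pattern can be made equal by adding free points. It therefore suffices to check~\eqref{eq:claim} for one diagram of our choice for each link pattern.

\emph{Step 2: Induction on $N$.} For $N=0$ take three free points. Then~\eqref{eq:claim} is the first identity in~\eqref{eq:three}.

Let $N\ge1$. Since $\alpha$ is non-crossing, one of its links joins two neighbors. Choose $\pi$ with $n=2N+1$ points, labeled so that this link is $\{1,n\}$ and the only free point is $n-1$. Let $\pi_0$ be the diagram in which this link is erased and its endpoints are free, and let $\alpha_0$ be its link pattern. The faces of $\pi$ are those of $\pi_0$ together with one face with two marked points. Thus $\Wd_\pi$ arises from $\Wd_{\pi_0}$ by welding $\QD_2$ to the arc from $n$ to $1$.

Take $\tau=(1,n-1,n)$, so that this arc is $(-\infty,0)$, and let $k=2N-2$. By the induction hypothesis,
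\[
\Wd_{\pi_0}=c_{N-1}\int_{0<y_1<\dots<y_k<1}\LF^{\ba_0,(\beta,y_i)_i}\times\mSLE_{\kappa,\alpha_0}(\bbH;\mathbf y)\,d\mathbf y.
\]
Apply Proposition~\ref{prop:glue} with $a=\beta$ for each $\mathbf y$. The old points and curves are carried into $D_\eta$ by $\psi_\eta^{-1}$, which by~\eqref{eq:SLE-cov} contributes a factor $\psi_\eta'(x_i)^{-b}$ at each point $x_i=\psi_\eta^{-1}(y_i)$. Therefore
\[
\Wd_\pi=Kc_{N-1}\int\SLE_\kappa(d\eta)\int_{0<y_1<\dots<y_k<1}\LF^{\ba_1,(\beta,x_i)_i}\times\mSLE_{\kappa,\alpha_0}(D_\eta;\mathbf x)\,\prod_{i=1}^k\frac{dy_i}{\psi_\eta'(x_i)^{\Delta_\beta+b}}.
\]
For fixed $\eta$, the map $\psi_\eta$ is an increasing diffeomorphism of $(0,1)$. Since $\Delta_\beta+b=1$, the last product is $dx_1\cdots dx_k$. Exchanging the integrals and using~\eqref{eq:cascade} and $Kc_{N-1}=c_N$, we get
\[
\Wd_\pi=c_N\int_{0<x_1<\dots<x_k<1}\LF^{\ba_1,(\beta,x_i)_i}\times\mSLE_{\kappa,\alpha}(\bbH;0,\mathbf x,\infty)\,d\mathbf x=c_N\,\cL_\pi.\qedhere
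\]
\end{proof}

\end{document}
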